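\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{An eigenvalue-counting approach to the BMV-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By counting eigenvalues we obtain a visibly non-negative formula for the
Poisson integral of the BMV-measure. This gives a short proof of the
BMV-conjecture (Stahl's theorem) in every dimension, and in particular of the
theorem of Drmota, Schachermayer and Teichmann for $d=3$.
\end{abstract}
\maketitle

\section{Introduction and Results}

The purpose of this note is to derive the Bessis-Moussa-Villani (BMV)
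conjecture from Sylvester's law of inertia and one analytic continuation in a
strip.

\begin{definition}
For hermitian $d\times d$ matrices $A$ and $B$ with $B\geq0$ put
\[
\phi^{A,B}(z):=\tr\exp(A-zB),\qquad z\in\mathbb{C},
\]
and let $b_{\min}$, $b_{\max}$ be the extreme eigenvalues of $B$. The
\textbf{BMV-measure} is the finite, real, signed measure $\mu^{A,B}$ on
$[b_{\min},b_{\max}]$ with
\begin{equation}
\phi^{A,B}(z)=\int e^{-zy}\,\mu^{A,B}(dy) \label{laplace}
\end{equation}
(see Lemma \ref{signed}). The BMV-conjecture \cite{BMV} is the statement that
$\mu^{A,B}$ is non-negative or, equivalently, that $\phi^{A,B}$ is completely
monotone on $[0,\infty[$.
\end{definition}

Drmota, Schachermayer and Teichmann \cite{DST} confirmed the conjecture for a
family of real $3\times3$ matrices, by enumerating loops on a triangle and
summing hyper-geometric series. Since then the general case has been proved in
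several ways.

\begin{enumerate}
\item Stahl \cite{Sta} writes the density of $\mu^{A,B}$ as a contour
integral. He finds its sign by moving the contour onto level curves in the
Riemann surface of the eigenvalues of $A-zB$. Eremenko \cite{Ere} shortened
this argument.

\item Hein\"{a}vaara \cite{Hei} obtains the conjecture from a positive measure
on the plane, which he computes as a distributional Fourier transform.

\item Dinh, Le and Vuong \cite[Theorem 3.1, Lemma 3.2]{DLV} construct a
related planar measure, and the conjecture follows at once from their formula.
They observe that the sum of the eigenvalues of $H(z-B)^{-1}$ in a half-plane,
with $H$ hermitian, is holomorphic for $\Im z>0$. They then expand this sum at
infinity, apply the Herglotz representation theorem, determine the atoms and
the density of the resulting measure, exclude a singular continuous part, and
combine these measures by a shear identity. This is the simplest earlier proof
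known to us, and the closest to ours.

\item P\u{a}unescu, R\u{a}dulescu and Thom \cite{PRT} extend the result to
finite von Neumann algebras. They use the same Herglotz measures, compute
moments by the law of inertia, and conclude by way of positive distributions on
the plane and the polynomial form of the conjecture.
\end{enumerate}

Much of the work in these proofs goes into constructing auxiliary contours or
measures. We avoid it by looking only at the Poisson integral of $\mu^{A,B}$.
Section 2 recalls why $\mu^{A,B}$ exists. In Section 3 we evaluate
$\int_{0}^{\infty}\tr\exp(A-t\Lambda)\,dt$ for positive definite $\Lambda$ by
counting eigenvalues, and note that the answer continues analytically. For
$\Lambda=\varepsilon+i(B-x)$ its real part is, up to the factor $\pi$, the
Poisson integral. Here and below a scalar stands for the corresponding multiple
of the identity matrix.

For a complex square matrix $M$ let $S(M)$ be the \textbf{sum of the
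eigenvalues of $M$ with positive real part}, counted with algebraic
multiplicity. Thus $\Re S(M)\geq0$ by definition.

\begin{theorem}
\label{main}Let $d\geq1$ and let $A$, $B$ be hermitian $d\times d$ matrices
with $B\geq0$. For all $x\in\mathbb{R}$ and $\varepsilon>0$,
\begin{equation}
\int\frac{\varepsilon\,\mu^{A,B}(dy)}{\varepsilon^{2}+(y-x)^{2}}
=\int_{\mathbb{R}}e^{s}\,
\Re S\bigl((\varepsilon+i(B-x))^{-1}(A-s)\bigr)\,ds\;\geq\;0. \label{poisson}
\end{equation}
Consequently $\mu^{A,B}$ is non-negative and $\phi^{A,B}$ is completely
monotone.
\end{theorem}

The main theorem of \cite{DST} is contained in the case $d=3$.

\begin{corollary}[{\cite[Theorem 1]{DST}}]
Let $A=(a_{jk})$ be a real symmetric $3\times3$ matrix and let
$B=\operatorname{diag}(b_{1},b_{2},b_{3})\geq0$. Suppose that
$b_{1}<b_{3}<b_{2}$ and
\begin{gather*}
\frac{|a_{12}|}{\sqrt{b_{2}-b_{1}}}\geq
\max\left(\frac{|a_{13}|}{\sqrt{b_{3}-b_{1}}},
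\frac{|a_{23}|}{\sqrt{b_{2}-b_{3}}}\right),\\
a_{11}(b_{2}-b_{3})+a_{22}(b_{3}-b_{1})+a_{33}(b_{1}-b_{2})\geq0,
\end{gather*}
or that two of the $b_{j}$ coincide, or that $a_{12}a_{13}a_{23}\geq0$. Then
$\phi^{A,B}$ is completely monotone and $\mu^{A,B}\geq0$.
\end{corollary}

\begin{remark}
Theorem \ref{main} is proved in Section 4. No result of the papers cited above
is assumed. Multiple eigenvalues need no separate treatment, and the special
hypotheses of the corollary are never used.
\end{remark}

\begin{remark}
The positivity of $\mu^{A,B}$ is Stahl's theorem; our contribution is the
proof. The sum over a half-plane, and the reason why it is holomorphic, appear
in \cite[Lemma 3.2]{DLV}. Writing such a sum as an integral of eigenvalue
counts and applying the law of inertia is a device found in
\cite[Section 4]{PRT} and, for Frenkel's entropy formula, in \cite{YG}. The new
step is to apply this count to the exponential itself (Lemma \ref{count}) and
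to continue the resulting identity to (\ref{poisson}). Of the steps listed in
(3), only the initial observation is then needed.
\end{remark}

\section{Existence of $\mu^{A,B}$}

The following consequence of the Dyson expansion is well known; compare
\cite[Section 2]{DST}. We write $\|\cdot\|$ for the operator norm.

\begin{lemma}
\label{signed}There is a unique finite, real, signed measure on
$[b_{\min},b_{\max}]$ satisfying (\ref{laplace}) for all $z\in\mathbb{C}$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis in which
$B=\operatorname{diag}(b_{1},\dots,b_{d})$. Iteration of the variation of
constants formula gives the Dyson expansion
\[
\phi^{A,B}(z)=\sum_{n\geq0}\
\sum_{\substack{1\leq j_{0},\dots,j_{n}\leq d\\ j_{n}=j_{0}}}
a_{j_{0}j_{1}}\cdots a_{j_{n-1}j_{n}}
\int_{\Delta_{n}}e^{-z(t_{0}b_{j_{0}}+\dots+t_{n}b_{j_{n}})}\,
dt_{1}\cdots dt_{n},
\]
where $\Delta_{n}=\{t_{k}\geq0,\ t_{0}+\dots+t_{n}=1\}$. Each integral is the
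Laplace transform of a positive measure of mass $1/n!$ on
$[b_{\min},b_{\max}]$. The corresponding series of measures converges in total
variation, since $\sum_{n}d^{n+1}\|A\|^{n}/n!<\infty$, and its sum satisfies
(\ref{laplace}). A complex measure on a compact interval is determined by its
moments. Here these are the real numbers $(-1)^{n}(\phi^{A,B})^{(n)}(0)$, so
the measure is unique and real.
\end{proof}

\section{Sums of Eigenvalues}

In this section $A$ is a fixed hermitian $d\times d$ matrix.

\subsection{Counting positive eigenvalues}

\begin{lemma}
\label{count}For every positive definite $d\times d$ matrix $\Lambda$,
\begin{equation}
\int_{0}^{\infty}\tr\exp(A-t\Lambda)\,dt
=\int_{\mathbb{R}}e^{s}\,S\bigl(\Lambda^{-1}(A-s)\bigr)\,ds. \label{key}
\end{equation}
\end{lemma}

\begin{proof}
Let $N(s,t)$ be the number of positive eigenvalues of $A-s-t\Lambda$. This is
the number of eigenvalues of $A-t\Lambda$ exceeding $s$, so
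\[
\int_{\mathbb{R}}e^{s}N(s,t)\,ds=\tr\exp(A-t\Lambda).
\]
By Sylvester's law of inertia, $N(s,t)$ is also the number of eigenvalues of
$\Lambda^{-1/2}(A-s)\Lambda^{-1/2}$ exceeding $t$. The latter matrix is similar
to $\Lambda^{-1}(A-s)$, so
\[
\int_{0}^{\infty}N(s,t)\,dt=S\bigl(\Lambda^{-1}(A-s)\bigr).
\]
Hence both sides of (\ref{key}) equal the integral of the non-negative function
$e^{s}N(s,t)$ over $\mathbb{R}\times[0,\infty[$.
\end{proof}

\subsection{Analytic continuation}

\begin{lemma}
\label{holo}For every hermitian $d\times d$ matrix $C$ the function
\[
F(\tau):=\int_{\mathbb{R}}e^{s}\,S\bigl((1+\tau C)^{-1}(A-s)\bigr)\,ds
\]
is defined and holomorphic on
$\Omega:=\{\tau\in\mathbb{C}:\ |\Re\tau|\,\|C\|<\frac{1}{2}\}$.
\end{lemma}

\begin{proof}
Let $\tau\in\Omega$. Every unit vector $v$ satisfies
$\Re v^{\ast}(1+\tau C)v>\frac{1}{2}$, so $1+\tau C$ is invertible. If
$\lambda$ is an eigenvalue of $M:=(1+\tau C)^{-1}(A-s)$ with unit eigenvector
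$v$, then $(A-s)v=\lambda(1+\tau C)v$, and therefore
\[
\lambda=\frac{v^{\ast}(A-s)v}{v^{\ast}(1+\tau C)v}.
\]
The numerator is real, and $\Re\lambda$ has the same sign as the numerator. We
read off two facts.

\begin{enumerate}
\item $S(M)=0$ for $s>\|A\|$, and $|S(M)|\leq2d(\|A\|+|s|)$ for all $s$.

\item If $\Re\lambda=0$, then $\lambda=0$, so that $s$ is an eigenvalue of $A$.
\end{enumerate}

Suppose that $s$ is not an eigenvalue of $A$. Let $\Gamma$ be the positively
oriented boundary of a half-disc $\{\Re w>0,\ |w|<R\}$ with $R>\|M\|$. By (2)
no eigenvalue of $M$ lies on $\Gamma$, and the residue theorem gives
\[
S(M)=\frac{1}{2\pi i}\int_{\Gamma}w\,\tr\bigl((w-M)^{-1}\bigr)\,dw.
\]
The same contour serves for all nearby $(s,\tau)$. Thus, apart from finitely
many values of $s$, the integrand defining $F$ is continuous in $(s,\tau)$ and
holomorphic in $\tau\in\Omega$. By (1) it has an integrable majorant
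independent of $\tau$. Hence $F$ is holomorphic.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $\mu=\mu^{A,B}$, fix $x\in\mathbb{R}$ and $\varepsilon>0$, and put
\[
C:=\frac{B-x}{\varepsilon},\qquad c(y):=\frac{y-x}{\varepsilon}.
\]
Let $F$ and $\Omega$ be as in Lemma \ref{holo}. For $y\in[b_{\min},b_{\max}]$
we have $|c(y)|\leq\|C\|$, and hence $\Re(1+\tau c(y))>\frac{1}{2}$ for all
$\tau\in\Omega$.

If $\tau\in\Omega$ is real, then $1+\tau C$ is positive definite. By
(\ref{laplace}) with $z=t\tau/\varepsilon$,
\[
\tr\exp\bigl(A-t(1+\tau C)\bigr)=\int e^{-t(1+\tau c(y))}\,\mu(dy).
\]
We integrate over $t\geq0$. Lemma \ref{count} and Fubini's theorem yield
\begin{equation}
F(\tau)=\int\frac{\mu(dy)}{1+\tau c(y)}. \label{cauchy}
\end{equation}
Both sides are holomorphic on the connected open set $\Omega$, which contains a
real interval and the point $i$. By the identity theorem, (\ref{cauchy}) holds
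at $\tau=i$. Since $\mu$ is real, taking real parts gives
\[
\int\frac{\mu(dy)}{1+c(y)^{2}}
=\int_{\mathbb{R}}e^{s}\,\Re S\bigl((1+iC)^{-1}(A-s)\bigr)\,ds\geq0.
\]
After division by $\varepsilon$ this is (\ref{poisson}), because
$S(M)/\varepsilon=S(M/\varepsilon)$.

Now let $g\geq0$ be bounded and continuous on $\mathbb{R}$. Multiply
(\ref{poisson}) by $g(x)$, integrate over $x$, and substitute
$x=y+\varepsilon u$. Fubini's theorem and dominated convergence give
\[
0\leq\int\int_{\mathbb{R}}\frac{g(y+\varepsilon u)}{1+u^{2}}\,du\,\mu(dy)
\longrightarrow\pi\int g\,d\mu\qquad(\varepsilon\downarrow0).
\]
Hence $\mu\geq0$. As $b_{\min}\geq0$, it follows that
\[
(-1)^{n}\frac{d^{n}}{dz^{n}}\phi^{A,B}(z)=\int y^{n}e^{-zy}\,\mu(dy)\geq0
\]
for all $n\geq0$ and $z\geq0$. \qed

\begin{remark}
The trace enters through Lemma \ref{count}: a congruence preserves the number
of positive eigenvalues, but not the spectral projections. The argument
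therefore does not apply to a single diagonal entry of $\exp(A-zB)$, for which
complete monotonicity can indeed fail \cite[Appendix 2]{DST}.
\end{remark}

\end{document}
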